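# Stanley's nonnegativity theorem for arbitrary nonnegative weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajo, Davis, De Loera, Garber, Garzón Mora, Jochemko and Yu extended Stanley's nonnegativity theorem to weights built from products of linear forms. We treat every homogeneous weight that is nonnegative on the polytope. The numerator of the weighted Ehrhart series has nonnegative coefficients, and is monotone, once the period is multiplied by a factor that depends only on the degree of the weight. In particular, this factor does not depend on the dimension. For lattice polytopes we also determine, with one exception, the dimensions and degrees in which no such factor is needed. It follows that the Berg–Jochemko–Silverstein conjecture on Ehrhart tensors holds exactly in dimensions at most three.

## 1. Introduction

Let $P\subset\mathbb R^D\times\{1\}$ be a rational polytope of dimension $d$ and denominator $q$. A *weight* is a homogeneous polynomial $w$ of degree $m$ on $\mathbb R^{D+1}$. Put
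$$L(n)=\sum_{x\in nP\cap\mathbb Z^{D+1}}w(x),\qquad \operatorname{Ehr}(P,w;t)=\sum_{n\ge0}L(n)t^n=\frac{h^*_{P,w}(t)}{(1-t^q)^{d+m+1}}.$$
We write $\succeq$ for coefficientwise comparison, and $[k]_t=1+t+\dots+t^{k-1}$.

For a lattice polytope, let $h^{\langle k\rangle}_{P,w}(t)=(1-t)^{d+m+1}\sum_nL(kn)t^n$. This is the weighted $h^*$-polynomial of the $k$-th dilate.

### Previous results

Stanley [11] proved that $h^*_{P,1}\succeq0$. The main theorem of Bajo et al. [2, Theorem 2.6] has two parts.

1. If $w$ is a sum of products of linear forms that are each nonnegative on $P$, then $h^*_{P,w}\succeq0$.
2. If $w$ is a sum of products of linear forms, each product being nonnegative on $P$, then $h^*_{P,w}(t)\ge0$ for $t\ge0$. This class of weights is denoted $S_P$.

They also prove that these values are monotone for polytopes of equal dimension [2, Theorem 2.9]. For rational linear factors, their proof of part 2 gives $[k]_{t^q}^{d+m+1}h^*_{P,w}\succeq0$ for some $k$ depending on $P$ and $w$. They ask which weights give nonnegative coefficients, and the question is raised again in [4, 5].

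Berg, Jochemko and Silverstein [3] conjectured that the $h^2$-tensors of a lattice polytope are positive semidefinite. Equivalently, $h^*_{P,\ell^2}\succeq0$ for every linear form $\ell$ on $\mathbb R^D$ [2, Proposition 4.2]. They proved this for polygons. A counterexample in dimension 20 is given in [2].

Hwang, Whidden and Yu [5, Theorem 4.4] showed that, for fixed $P$ and $w$ with $h^*_{P,w}(1)\neq0$, the coefficients of $h^{\langle k\rangle}_{P,w}$ have a common sign for large $k$. They ask for a threshold depending only on $w$ and $d$ [5, Question 4.5]. Stronger conclusions are known for special polytopes and weights; see, for example, [6].

### New results

**Theorem A.** For every $m$ there is an integer $k_0(m)$ with the following property. Let $P$ be a rational polytope of any dimension $d$, and let $w$ be any weight of degree $m$ that is nonnegative on $P$. Then, for all $k\ge k_0(m)$,
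$$[k]_{t^q}^{\,d+m+1}\,h^*_{P,w}(t)\succeq0 .$$
More generally, let $Q\subseteq P$ be a rational polytope of dimension $d$, and let $g$ be a common multiple of the two denominators. Then
$$0\preceq(1-t^{kg})^{d+m+1}\operatorname{Ehr}(Q,w;t)\preceq(1-t^{kg})^{d+m+1}\operatorname{Ehr}(P,w;t).\tag{1}$$
In particular, if $P$ is a lattice polytope, then $h^{\langle k\rangle}_{P,w}\succeq0$ for all $k\ge k_0(m)$.

Evaluating at $t\geq0$ recovers part 2 above and its monotone version, now for all nonnegative weights. The theorem also answers the sign question of [5] for polytopes on which $w\ge0$.

The hypothesis is strictly weaker than $w\in S_P$. Take a lattice polygon with at least five vertices, all on the circle $x^2+y^2=25$. The weight $25n^2-x^2-y^2$ is nonnegative on the polygon and vanishes at every vertex. No nonzero product of two linear forms vanishes at all these vertices.

The hypothesis is also necessary for (1) to hold for all $Q$. If $w$ is negative somewhere on $P$, then (1) fails for a small rational simplex $Q$ on which $w<0$.

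**Theorem B.** Let $P$ be a lattice polytope of dimension $d\geq1$, and let $w$ be any weight of degree $m$ that is nonnegative on $P$. Then $h^*_{P,w}\succeq0$ in each of the cases
$$m\le1;\qquad m=2,\ d\le3;\qquad m=3,\ d\le2.$$
For every other pair $(d,m)$, except possibly $(3,3)$, there is a counterexample.

The case $m\le1$ is contained in [2], and the case of squares of linear forms with $d\le 2$ is contained in [3].

**Theorem C.** The Berg–Jochemko–Silverstein conjecture holds in dimension $d$ if and only if $d\le3$. In every dimension, it holds for the second dilate of each lattice polytope.

We do not obtain an explicit upper bound for $k_0(m)$, though we show that $k_0(m)>(m+2)/6$. We do not settle the pair $(3,3)$.

## 2. Reduction to an orthant

The setup follows [2, Section 2]. We write $|x|$ for the sum of the coordinates of a vector $x$, and $\mathbb N=\{0,1,\dots\}$.

Fix a triangulation of $P$ and a generic point $o\in P$. Consider a maximal simplex with vertices $v_1,\dots,v_N$, where $N=d+1$. Let $I$ be the set of vertices at which the barycentric coordinate of $o$ is negative, and delete the facets opposite these vertices. The resulting half-open simplices partition $P$ [7].

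Suppose that all $gv_i$ are lattice vectors. A *box point* is a vector $\lambda$ such that $\sum\lambda_igv_i$ is a lattice vector, with $\lambda_i\in(0,1]$ for $v_i\in I$ and $\lambda_i\in[0,1)$ otherwise. Each lattice point in the cone over the half-open simplex is uniquely of the form $\sum(x_i+\lambda_i)gv_i$, with $x\in\mathbb N^N$ and $\lambda$ a box point.

Put $M=N+m$ and $F(y)=w(\sum y_igv_i)$. Then $(1-t^g)^M\operatorname{Ehr}(P,w;t)$ is the sum, over all simplices and box points, of $t^{g|\lambda|}H(t^g)$, where
$$H(t)=H_{F,\lambda}(t)=(1-t)^M\sum_{x\in\mathbb N^N}F(x+\lambda)t^{|x|}.$$

Define $A^\lambda_j(t)=(1-t)^{j+1}\sum_{x\ge0}(x+\lambda)^jt^x$ for $\lambda\in[0,1]$. Then $A_0^\lambda=1$ and
$$A^\lambda_{j+1}=(\lambda+(j+1-\lambda)t)A^\lambda_j+t(1-t)(A^\lambda_j)'.$$
By induction, $A_j^\lambda$ has degree at most $j$, has nonnegative coefficients summing to $j!$, and satisfies $t^jA^\lambda_j(1/t)=A_j^{1-\lambda}(t)$.

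The polynomial $H$ is the image of $F$ under the linear map
$$y^\alpha\longmapsto\prod_iA^{\lambda_i}_{\alpha_i}(t).\tag{2}$$
Hence $\deg H\le m$, and
$$t^mH_{F,\lambda}(1/t)=H_{F,\mathbf 1-\lambda}(t).\tag{3}$$

**Proposition 2.1.** For every $m$ there is $k_0(m)$ such that $[k]_t^{N+m}H_{F,\lambda}\succeq0$ for all $k\ge k_0(m)$, all $N\ge1$, all $\lambda\in[0,1]^N$, and all forms $F$ of degree $m$ that are nonnegative on $\mathbb R^N_{\ge0}$.

This proposition implies Theorem A. The first assertion follows by summation. For (1), take a placing triangulation that uses the vertices of $Q$ first and then those of $P$, and choose $o\in Q$. The sum for $Q$ is then a subsum of the sum for $P$. Finally, for a lattice polytope, $h^{\langle k\rangle}_{P,w}(t^k)$ consists of the terms of $[k]_t^Mh^*_{P,w}(t)$ whose exponents are divisible by $k$.

## 3. Three estimates

The proposition is trivial for $m=0$, so assume $m\ge1$. Fix $N$, $\lambda$ and $F\neq0$ as in the proposition. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $m$ unless stated otherwise.

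For a parameter $0<\tau\le1$, we write
$$A\lesssim B\quad\text{to mean}\quad A\le C\tau^{-C}B .$$
The implied constants never depend on $N$.

For $\tau<1$, let $X_1,\dots,X_N$ be independent with $\Pr(X_i=x)=(1-\tau)\tau^x$, and put $Y_i=(1-\tau)(X_i+\lambda_i)$. For $\tau=1$, let the $Y_i$ be independent standard exponential variables. In both cases $\mathbb EY_i^j=A_j^{\lambda_i}(\tau)$. Writing $\|f\|_p$ for the $L^p$ norm of $f(Y)$, we obtain from (2) that
$$H(\tau)=\mathbb EF(Y)=\|F\|_1>0.$$
Let $\mathcal E=\sum y_i\partial_i$ be the Euler operator, and write $H(t)=\sum_jb_j(t-\tau)^j$.

**Lemma 3.1.** For every polynomial $f$ of degree at most $m$:

(a) $\|f\|_4\lesssim\|f\|_2\lesssim\|f\|_1$;

(b) $\|\mathcal Ef\|_2\lesssim\sqrt N\,\|f\|_2$.

Moreover,

(c) $|b_j|\lesssim N^{j/2}H(\tau)$ for $0\le j\le m$.

*Proof.* The matrix $(\mathbb EY_i^{a+b})_{0\le a,b\le m}$ has least eigenvalue at least $c\tau^m$. For $\tau\ge\frac12$, this follows from positive definiteness and compactness in $(\tau,\lambda_i)$. For $\tau\le\frac12$, it follows from Lagrange interpolation at the first $m+1$ atoms of $Y_i$. These atoms lie in $[0,m+1]$, are at least $\frac12$ apart, and have mass at least $\tau^m/2$.

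Thus the orthonormal polynomials $e_{i,0}=1,e_{i,1},\dots,e_{i,m}$ of $Y_i$ have coefficients of size $\lesssim1$. Since $\mathbb EY_i^j\le j!$, their $L^4$ norms are bounded by some $K$ with $1\le K\lesssim1$. The products $e_\alpha=\prod_ie_{i,\alpha_i}(y_i)$ with $|\alpha|\le m$ form an orthonormal basis of the polynomials of degree at most $m$.

(a) We use the standard inductive proof of Bonami's inequality; compare [9]. We claim that
$$\|f\|_4^2\le(4mK^2)^{\deg f}\|f\|_2^2.$$
Write $f=f_0+u$, where $u=\sum_{a=1}^me_{N,a}(y_N)f_a$ and the $f_a$ do not involve $y_N$. Then $\deg f_a\le\deg f-a$ and $\mathbb Ef_0^3u=0$. With $s=\|f_0\|_4$ and $s'=\|u\|_4$, we get
$$\|f\|_4^4\le s^4+6s^2s'^2+4ss'^3+s'^4\le(s^2+4s'^2)^2,\qquad s'^2\le mK^2\sum_{a\ge1}\|f_a\|_4^2 .$$
The claim follows by induction on $N$. The second inequality in (a) follows from the first and Hölder's inequality $\|f\|_2^3\le\|f\|_1\|f\|_4^2$.

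(b) Write $f=\sum\hat f_\alpha e_\alpha$. The operator $y_i\partial_i$ kills the terms with $\alpha_i=0$, so $\|y_i\partial_if\|_2^2\lesssim\sum_{\alpha_i>0}\hat f_\alpha^2$. Each $\alpha$ has at most $m$ nonzero entries. Now sum over $i$ and apply Cauchy–Schwarz.

(c) The map (2) sends $e_\alpha$ to a product $\prod_i\psi_{i,\alpha_i}(t)$, where $\psi_{i,0}=1$. For $a\ge1$, the polynomial $\psi_{i,a}$ has coefficients of size $\lesssim1$, and $\psi_{i,a}(\tau)=\mathbb Ee_{i,a}(Y_i)=0$. Hence $|\psi_{i,a}(t)|\lesssim N^{-1/2}$ on the complex disc $|t-\tau|\le N^{-1/2}$.

At most $(mN)^s$ indices $\alpha$ have exactly $s$ nonzero entries. By Cauchy–Schwarz and (a), we get $|H(t)|\lesssim\|F\|_2\lesssim H(\tau)$ on the disc. Cauchy's estimate gives (c). ∎

Next put
$$a_s=\sum_{x\in\mathbb N^N,\ |x|=s}F(x+\lambda)\ \ge0,\qquad p(s)=a_s\Big/\binom{s+N-1}{s}.$$
Thus $p(s)$ is the average of $F$ on one slice. The next lemma uses homogeneity to show that the average on the central slice cannot be too small.

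**Lemma 3.2.** Fix $0<\delta<1$, and allow constants to depend on $\delta$. There is $n_0$ such that, if
$$\tau\le1-\delta,\qquad n\ge n_0,\qquad \Big|n-\frac{N\tau}{1-\tau}\Big|\le\frac{2m}\delta,$$
then $H(\tau)\lesssim p(n)$.

*Proof.* Polynomials in $X$ are polynomials in $Y$ of the same degree, so Lemma 3.1 applies to them. In these variables $\mathcal E=\sum(x_i+\lambda_i)\partial_{x_i}$.

The variance of $|X|$ is comparable to $N\tau$, and hence to $n$. Each cumulant of $|X|$ is $O(n)$. Therefore, as $n\to\infty$, the variable $(|X|-n)/\sqrt{\operatorname{Var}|X|}$ tends to a standard Gaussian, with convergence of all moments.

By compactness of the unit sphere in the space of univariate polynomials of degree at most $2m$, every such polynomial $R$ satisfies
$$\mathbb E\,\big|R(|X|)\big|\le C\,\mathbb E\Big[\big|R(|X|)\big|\,\mathbf 1_{|X|\ge n}\Big]\tag{4}$$
once $n\ge n_0$. Indeed, after standardizing the variable, both sides converge to norms on this space.

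*Step 1: extending from the slice.* Put $\binom x\alpha=\prod_i\binom{x_i}{\alpha_i}$, and let $\mathbf e_i$ be the unit vectors. Then
$$\sum_i(\alpha_i+1)\binom x{\alpha+\mathbf e_i}=(|x|-|\alpha|)\binom x\alpha=\sum_ix_i\binom{x-\mathbf e_i}\alpha .$$
We may assume $n>m$. By the first identity, there is a linear combination $r(x)$ of the $\binom x\alpha$ with $|\alpha|=m$ that agrees with $F(x+\lambda)$ on the real hyperplane $|x|=n$.

By the second identity, $(|x|-m)r(x)=\sum_ix_ir(x-\mathbf e_i)$. Induction on $|x|$ shows that $r(x)\ge0$ for all $x\in\mathbb N^N$ with $|x|\ge n$.

*Step 2: bounding the extension.* Given $|X|=s$, the vector $X$ is uniform on its slice. For $|\alpha|=j$, we have
$$\mathbb E\Big[\binom X\alpha\,\Big|\,|X|=s\Big]=\frac{s(s-1)\cdots(s-j+1)}{N(N+1)\cdots(N+j-1)}.$$
This has two consequences. First, $\mathbb E[r\mid |X|=s]=p(n)\binom sm/\binom nm$, and so
$$\mathbb E\big[|r|\mathbf 1_{|X|\ge n}\big]\le Cp(n).$$
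Second, $\mathbb E[r^2\mid|X|=s]$ is a polynomial in $s$ of degree at most $2m$. By (4) and Hölder's inequality,
$$\|r\|_2^2\le C\,\mathbb E\big[r^2\mathbf 1_{|X|\ge n}\big]\le Cp(n)^{2/3}\|r\|_4^{4/3}.$$
Lemma 3.1(a) now gives $\|r\|_2\lesssim p(n)$.

*Step 3: recovering $F$.* Put $y=x+\lambda$ and $\nu=n+|\lambda|$. Let $r_l$ be the homogeneous part of $r$ of degree $l$ in $y$. The forms $F(y)$ and $\sum_lr_l(y)(|y|/\nu)^{m-l}$ have degree $m$ and agree on the hyperplane $|y|=\nu$, so they are equal. Expanding $|y|/\nu=1+(|x|-n)/\nu$ gives
$$F(x+\lambda)=\sum_{j=0}^m\Big(\frac{|x|-n}{\nu}\Big)^j\cdot\binom{m-\mathcal E}{j}r .$$
In the $j$-th term, the first factor has $L^2$ norm at most $Cn^{-j/2}\lesssim N^{-j/2}$. The second has $L^2$ norm $\lesssim N^{j/2}\|r\|_2$, by Lemma 3.1(b). By Cauchy–Schwarz,
$$H(\tau)\le\mathbb EF(X+\lambda)\lesssim\|r\|_2\lesssim p(n).\qquad∎$$

The third estimate is a local limit theorem. The method is classical, but we need uniformity in all parameters.

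Let $k\in\{2,3,\dots,\infty\}$. When $k=\infty$, put $[\infty]_t=1/(1-t)$ and require $\tau<1$. Let $U$ have the law $\Pr(U=u)=\tau^u/[k]_\tau$ for $0\le u<k$. Denote its mean by $\mu_k$ and its variance by $V_k$, and put
$$\sigma_k^2=MV_k,\qquad \rho=\min\big(k,1/(1-\tau)\big).$$

**Lemma 3.3.** We have $\mu_k\le C\tau\rho$ and $c\tau\rho^2\le V_k\le C\tau\rho^2$. Suppose that $M\ge2m+10$, $\sigma_k\ge1$ and $|n-M\mu_k|\le m$. Then, for $0\le j\le m$,
$$\frac{\sqrt{2\pi}\,\sigma_k\tau^n}{[k]_\tau^M}\,[t^n]\Big([k]_t^M(t-\tau)^j\Big)=\Big(\frac\tau{\sigma_k}\Big)^j\Big(\mathbb E(iZ)^j+O(\sigma_k^{-1}+M^{-1/2})\Big),$$
where $Z$ is a standard Gaussian and the implied constant depends only on $m$.

*Proof.* We drop the subscripts $k$. We have $[k]_\tau\le\rho$. If $\rho\geq2$, then $\tau\ge\frac12$, and $\tau^u\ge1/e$ for $0\le u\le\rho-1$. Hence $[k]_\tau\ge c\rho$ in all cases. Summing $u^j\tau^u$ gives $\mathbb EU^j\le C\tau\rho^j$ for $j=1,2,3$.

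Let $\chi(\theta)=\mathbb Ee^{i\theta(U-\mu)}$ for $|\theta|\le\pi$. Then
$$1-|\chi(\theta)|^2=\sum_{u,u'}\Pr(U=u)\Pr(U=u')\big(1-\cos((u-u')\theta)\big).$$
If $\rho<2$, the atoms $0$ and $1$ bound this below by $c\tau\theta^2$. If $\rho\ge2$, the atoms $u\le\rho-1$ bound it below by $c\min(1,\rho^2\theta^2)$. In that case, summing the geometric series also gives $|\chi(\theta)|\le C/(\rho|\theta|)$. In both cases,
$$|\chi(\theta)|^2\le(1+c\tau\rho^2\theta^2)^{-1}.$$
Letting $\theta\to0$ gives the lower bound for $V$. It follows that
$$\beta:=\mathbb E|U-\mu|^3\le CV\rho\le CV(1+\sqrt V).$$

Taylor's formula gives $|\chi(\theta)-e^{-V\theta^2/2}|\le C\beta|\theta|^3$. Put $\varepsilon=\sigma^{-1}+M^{-1/2}$. Factoring a difference of $M$-th powers, we get, for $|s|\le\pi\sigma$,
$$\big|\chi(s/\sigma)^M-e^{-s^2/2}\big|\le C\varepsilon|s|^3(1+cs^2/M)^{-(M-1)/2}\le C\varepsilon(1+|s|)^{-m-2}.$$
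By Cauchy's formula, the left side of the asserted identity is $(\tau/\sigma)^j$ times
$$\frac1{\sqrt{2\pi}}\int_{-\pi\sigma}^{\pi\sigma}\chi(s/\sigma)^M\,\Big\{e^{i(M\mu-n)s/\sigma}\sigma^j(e^{is/\sigma}-1)^j\Big\}\,ds.$$
The factor in braces has modulus at most $|s|^j$ and equals $(is)^j+O(|s|^{j+1}/\sigma)$. The omitted Gaussian tails contribute $O(1/\sigma)$. ∎

## 4. Proof of Proposition 2.1

Suppose the proposition is false. Then there is a sequence of data $(k,N,\lambda,F,n)$ with $k\to\infty$ and
$$\gamma:=[t^n]\big([k]_t^MH(t)\big)=\sum_{0\le j\le n/k}(-1)^j\binom Mja_{n-jk}<0.\tag{5}$$
We pass to subsequences freely and show that $\gamma>0$ eventually.

Let $T=M(k-1)$. By (3), we may assume $n\le(T+m)/2$. Since $a_n\geq0$, (5) forces $n\ge k$. Thus both $n$ and $T-n$ tend to infinity.

**Case 1: $N$ is bounded.** Let $c_s=[t^s][k]_t^M$. This counts the vectors $x\in\{0,\dots,k-1\}^M$ with $|x|=s$. Counting the pairs $(x,x-\mathbf e_i)$ with weight $x_i$ gives
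$$sc_s\le(s+M-1)c_{s-1}.$$
Together with the symmetry $c_s=c_{T-s}$, this shows that $c_{n-j}/c_n\to1$ for $0\le j\le m$.

By Lemma 3.1(c) with $\tau=1$, the coefficients of $H$ are $O(H(1))$. Hence $\gamma=c_nH(1)(1+o(1))>0$.

From now on, $N\to\infty$. Choose $\tau\in(0,1]$ with $M\mu_k=\min(n,T/2)$, and assume that $\tau$ converges. By Lemma 3.3, $\sigma_k^2\ge cM\mu_k\to\infty$. The same lemma shows that $\gamma$ is a positive multiple of a number
$$\Gamma_k=\sum_{j=0}^mb_j\Big(\frac\tau{\sigma_k}\Big)^j\Big(\mathbb E(iZ)^j+O(\sigma_k^{-1}+M^{-1/2})\Big).\tag{6}$$

**Case 2: $\tau\to1$.** Then $\rho\to\infty$, so $\sqrt N/\sigma_k\to0$. Lemma 3.1(c) gives $\Gamma_k=H(\tau)(1+o(1))>0$.

In the remaining cases, $\tau\le1-\delta$ for a fixed $\delta>0$, on which constants may now depend. Since $\mu_k$ is bounded, $n=M\mu_k$ eventually. Direct computation gives
$$\mu_\infty=\frac{\tau}{1-\tau},\qquad \mu_\infty-\mu_k=\frac{k\tau^k}{1-\tau^k},\qquad V_\infty-V_k=\frac{k^2\tau^k}{(1-\tau^k)^2}.\tag{7}$$
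The last two quantities are $o(\tau^B)$ for every fixed $B$.

Let $n'$ be an integer nearest to $M\mu_\infty$. The numbers $n$, $n'$, $\sigma_k^2$ and $\sigma_\infty^2$ are all comparable to $N\tau$. Lemma 3.2 and the bound $n'=O(N)$ give
$$p(n')\ge c\tau^CH(\tau),\qquad a_{n'}\ge c\binom{n'+M-1}{n'}p(n').\tag{8}$$

**Case 3: $\log(1/\tau)=o(\log N)$.** Apply Lemma 3.3 with $(\infty,n')$ in place of $(k,n)$. It shows that
$$\Gamma_\infty:=\sqrt{2\pi}\,\sigma_\infty\tau^{n'}(1-\tau)^Ma_{n'}$$
has the expansion (6), with $\sigma_\infty$ in place of $\sigma_k$. The case $j=0$ of the lemma says that
$$\sqrt{2\pi}\,\sigma_\infty\tau^{n'}(1-\tau)^M\binom{n'+M-1}{n'}\to1.$$
Thus (8) gives $\Gamma_\infty\ge c\tau^CH(\tau)$.

Now compare the two expansions. By Lemma 3.1(c), $|b_j|(\tau/\sigma_k)^j\lesssim H(\tau)$. For every fixed $B$, the $O$-terms are $o(\tau^B)$ by the assumption of this case, and $\sigma_k/\sigma_\infty=1+o(\tau^B)$ by (7). Therefore
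$$\Gamma_k-\Gamma_\infty=o(\tau^B)H(\tau)\quad\text{for every fixed }B.$$
Hence $\Gamma_k>0$ eventually.

**Case 4: $\tau\le N^{-\epsilon}$ for a fixed $\epsilon>0$.** Constants may now also depend on $\epsilon$. By (7), $M(\mu_\infty-\mu_k)\to0$, so $n'=n$ eventually.

By (8) and Lemma 3.1(c), we have $a_n>0$, and the coefficients of $H$ have absolute value at most $N^Cp(n)$. Since $\sum a_st^s=H(t)/(1-t)^M$, it follows that, for $s\le n$,
$$a_s\le N^Cp(n)\binom{s+M-1}{s}\le N^Cp(n)\Big(\frac nM\Big)^{n-s}\binom{n+M-1}{n}\le N^{C'}\Big(\frac nM\Big)^{n-s}a_n .$$
Eventually $n/M\le N^{-\epsilon/2}$. Since $k\to\infty$, (5) gives
$$|\gamma-a_n|\le a_nN^{C'}\sum_{j\ge1}\big(MN^{-\epsilon k/2}\big)^j=o(a_n).$$
So $\gamma>0$ eventually.

Every sequence has a subsequence in one of the four cases. This proves Proposition 2.1, and hence Theorem A. ∎

## 5. Quadratic weights in dimension three

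From now on $P$ is a lattice polytope, and $h^*_{P,w}=\sum h_jt^j$. Let $L^\circ(n)$ be the weighted sum over the lattice points in the relative interior of $nP$. Reciprocity [8, Theorem 2] states that $L(-n)=(-1)^{d+m}L^\circ(n)$. Equivalently,
$$(1-t)^{d+m+1}\sum_{n\ge1}L^\circ(n)t^n=\sum_jh_jt^{d+m+1-j}.\tag{9}$$

In this section we prove Theorem B for $(d,m)=(3,2)$. We may assume $P\subset\mathbb R^3\times\{1\}$. Let $A=P\cap\mathbb Z^4$, and let $W$ be the symmetric bilinear form with $W(x,x)=w(x)$.

A *minorant* of $w$ is a function $\varphi:A\to\mathbb R$, not necessarily linear, such that
$$W(x,y)\ge\varphi(x)\varphi(y)\qquad\text{for all }x,y\in A.$$
A form with a minorant is nonnegative on $P$.

**Lemma 5.1.** Every quadratic form that is nonnegative on $P$ is a limit of sums of forms that have minorants.

*Proof.* After adding a small positive definite form, we may assume that $w$ is nondegenerate and strictly positive on $P$. Let $\mathcal C$ be the cone over $P$. There are four possible signatures.

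*Signature $(4,0)$.* The form is a sum of squares $\ell^2$, and $\ell$ is a minorant of $\ell^2$.

*Signature $(1,3)$.* The polytope lies in one component of $\{w>0\}$. The reverse Cauchy–Schwarz inequality shows that $0$ is a minorant.

*Signature $(3,1)$.* Here $\{w<0\}=K\cup(-K)$ for an open convex cone $K$. By separation, there are linear forms $\ell_1,\ell_2$, nonnegative on $\mathcal C$, with $\ell_1<0$ on $K$ and $\ell_2<0$ on $-K$. Then $\ell_1\ell_2\ge0$ implies $w\ge0$, and $\ell_1\ell_2>0$ in the interior of $\mathcal C$.

The S-lemma [10] states that if a quadratic form $f$ is positive somewhere, and $f\ge0$ implies $w\ge0$, then $w-cf$ is positive semidefinite for some $c\ge0$. Thus $w$ is a sum of squares plus $c\ell_1\ell_2$. The last term has minorant $0$.

*Signature $(2,2)$.* We adapt the cosmological time function of Lorentzian geometry [1]. Choose linear coordinates with $w=x_1^2+x_2^2-x_3^2-x_4^2$. Put
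$$\omega(x,y)=x_1y_2-x_2y_1,\qquad \Sigma=\{x\in\mathcal C:w(x)=1\}.$$
The projection to $(x_1,x_2)$ has no zero on the convex set $P$, so it maps $P$ into an open half-plane whose boundary passes through the origin. Hence the relation $\omega(x,y)>0$ is transitive on $\Sigma$. Also, $\omega(x,y)\ne0$ whenever $x$ and $y$ span a plane on which $w$ is positive definite.

For $x,y\in\Sigma$ we have $W(x,y)>-1$, because $w(x+y)>0$. If $W(x,y)<1$, then $x$ and $y$ span a positive definite plane. In that case put $\angle(x,y)=\arccos W(x,y)\in(0,\pi)$, and write $x\to y$ if $\omega(x,y)>0$.

We claim that $x\to y\to z$ implies
$$x\to z\quad\text{and}\quad\angle(x,z)\ge\angle(x,y)+\angle(y,z).\tag{10}$$
Let $\alpha=\angle(x,y)$ and $\beta=\angle(y,z)$. Write
$$x=y\cos\alpha-e\sin\alpha,\qquad z=y\cos\beta+e'\sin\beta,$$
where $e,e'$ are $W$-orthogonal to $y$ and $w(e)=w(e')=1$. Both $\omega(y,e)$ and $\omega(y,e')$ are positive.

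On $y^\perp$ the signature is $(1,2)$, and $\omega(y,\cdot)$ has no zero on $y^\perp\cap\{w>0\}$. So $e$ and $e'$ lie in the same component of this set, and therefore $W(e,e')\ge1$.

For $0\le\beta'\le\beta$, the point $z'=y\cos\beta'+e'\sin\beta'$ is a nonnegative combination of $y$ and $z$, so it lies in $\Sigma$. Hence
$$-1<W(x,z')\le\cos(\alpha+\beta').$$
This forces $\alpha+\beta<\pi$, and taking $\beta'=\beta$ proves (10).

Define $\vartheta(x)=\sup\big(\{0\}\cup\{\angle(u,x):u\to x\}\big)\in[0,\pi]$. By (10), $x\to y$ implies $\vartheta(y)-\vartheta(x)\ge\angle(x,y)$. Pairs that are not related in either direction have $W\ge1$. So, for all $x,y\in\Sigma$,
$$W(x,y)\ge\cos(\vartheta(x)-\vartheta(y))\ge\cos\vartheta(x)\cos\vartheta(y).$$
Thus $\varphi(x)=\sqrt{w(x)}\,\cos\vartheta\big(x/\sqrt{w(x)}\big)$ is a minorant. ∎

Since $h^*_{P,w}$ is linear in $w$, we may assume that $w$ has a minorant $\varphi$. We have $h_0=0$, $h_1=L(1)\ge0$ and $h_5=L^\circ(1)\ge0$. It remains to treat $h_2$, $h_3$ and $h_4$.

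**Lemma 5.2.** $h_2\ge0$.

*Proof.* Take a triangulation with vertex set $A$. For an edge $xy$, put
$$\kappa_{xy}=\varphi(x)^2+\varphi(y)^2+2W(x,y)\ge(\varphi(x)+\varphi(y))^2.$$
The points $2x$ for $x\in A$, and $x+y$ for edges $xy$, are distinct lattice points of $2P$. Every vertex has degree at least three. Hence
$$h_2=L(2)-6L(1)\ge\sum_{xy}w(x+y)-2\sum_xw(x)\ge\sum_{xy}\kappa_{xy}-2\sum_x\varphi(x)^2.$$

Let $p_+$ and $p_-$ be points at which $\varphi$ is largest and smallest. Choose tetrahedra with vertex sets $T_+\ni p_+$ and $T_-\ni p_-$, taking $T_+=T_-$ if possible.

Let $x\notin T_+\cup T_-$. For one of the two points $p_\pm$ we have $W(x,p_\pm)\ge\varphi(x)^2$. Then $W(x,\cdot)\ge\varphi(x)^2$ on the whole segment from $x$ to that point. The segment meets the link of $x$, so some neighbour $y$ of $x$ has $W(x,y)\ge\varphi(x)^2$. Assign the edge $xy$ to $x$.

This edge satisfies $\kappa_{xy}\ge2\varphi(x)^2$. If it is assigned to both endpoints, it satisfies $\kappa_{xy}\ge2\varphi(x)^2+2\varphi(y)^2$. No assigned edge belongs to $T_+$ or $T_-$.

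It remains to show that the sum of $(\varphi(x)+\varphi(y))^2$ over the edges of $T_+$ and $T_-$ is at least $2\sum_{T_+\cup T_-}\varphi^2$. Put $S=T_+\cap T_-$, and write $\varphi(B)=\sum_{x\in B}\varphi(x)$. The difference of the two sums is
$$\varphi(T_+)^2+\varphi(T_-)^2-\varphi(S)^2+(4-\#S)\sum_{x\in S}\varphi(x)^2 .$$
This is nonnegative if $\#S\le2$ or $\#S=4$. If $\#S=3$, our choice forces $T_\pm=S\cup\{p_\pm\}$. At least one of the products $\varphi(p_\pm)\varphi(S)$ is nonnegative, so one of the squares $\varphi(T_\pm)^2$ is at least $\varphi(S)^2$. ∎

**Lemma 5.3.** $h_3\ge0$ and $h_4\ge0$.

*Proof. Step 1: empty tetrahedra.* We use Section 2 with $g=1$. We have $A_1^\lambda=\lambda+(1-\lambda)t$ and $A_2^\lambda=(A_1^\lambda)^2+t$. Hence, as in [2, Lemma 3.1],
$$H(t)=w(u)+\Big(\sum_iw(v_i)+2W(u,\bar u)\Big)t+w(\bar u)t^2,\tag{11}$$
where $u=\sum\lambda_iv_i$ and $\bar u=\sum(1-\lambda_i)v_i$. Only the middle coefficient can be negative.

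Consider a half-open lattice tetrahedron of normalized volume $V$ whose closure contains no lattice points other than its vertices. Its facets are unimodular. Hence each coordinate $\lambda_i$ embeds the group $\mathbb Z^4/\sum\mathbb Zv_i$ into $\mathbb R/\mathbb Z$.

So one box point is the indicator vector of $I$. On the other $V-1$ box points, each $\lambda_i$ takes the values $1/V,\dots,(V-1)/V$. These other points all have $|\lambda|=2$, since otherwise $u$ or $\bar u$ would be an interior lattice point of the tetrahedron.

Put $a=(\varphi(v_i))_i$. The middle coefficient of (11) is at least
$$\|a\|^2+2(\lambda\cdot a)((\mathbf 1-\lambda)\cdot a)\ge\|a\|^2\Big(1-2\sum_i(\lambda_i-\tfrac12)^2\Big).$$
If $V>1$, the average of $(\lambda_i-\frac12)^2$ over the $V-1$ points is $(V-2)/(12V)<1/12$. So their total contribution has nonnegative coefficients.

Let $J$ be the set of vertices not in $I$. The only contribution that can still be negative is $\mathsf M(I,J)\,t^{\#I+1}$, where
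$$\mathsf M(I,J)=\sum_iw(v_i)+2\sum_{x\in I,\,y\in J}W(x,y).$$

*Step 2: choosing a vertex.* Let $b$ be the maximum of $|\varphi|$ over the vertices of $P$. Write $x$, or $y$, or both, as convex combinations of vertices. This shows that, for $x,y\in A$,
$$W(x,y)\ge-\min(b,|\varphi(x)|)\,\min(b,|\varphi(y)|).$$
So truncating $\varphi$ to $[-b,b]$ gives another minorant. After changing its sign if necessary, we may assume that $|\varphi|\le b=\varphi(v)$ for a vertex $v$ of $P$. Put $\Lambda=W(v,\cdot)$.

*Step 3: an inequality.* Suppose that $I$ and $J$ partition a set $\{v,x,y,z\}\subseteq A$. We claim:

> (∗) If $x$ lies in the same part as $v$, $y$ lies in the other part, and $\Lambda(y)\ge b\varphi(x)$, then $\mathsf M(I,J)\ge0$.

Let $\xi,\eta,\zeta\in[-b,b]$ be the values of $\varphi$ at $x,y,z$. Then $\Lambda(y)\ge b\max(\xi,\eta)$. Put $\Theta=2\xi\eta+2b\max(\eta-\xi,0)$. Bounding all other entries of $W$ by the minorant, we get
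$$\mathsf M(\{v,x\},\{y,z\})\ge(b+\xi+\zeta)^2+\eta^2+\Theta,$$
$$\mathsf M(\{v,x,z\},\{y\})\ge(b+\xi)^2+(\eta+\zeta)^2+\Theta.$$
We have $\Theta\ge0$ unless $\eta<0<\xi$. In that case the first bound is at least $\xi^2+\eta^2+2\xi\eta\ge0$, and the second is at least $2\xi(b+\eta)\ge0$. Since $\mathsf M$ is symmetric in $I$ and $J$, this proves (∗).

*Step 4: induction on $\#A$.* Let $P'=\operatorname{conv}(A\setminus\{v\})$. Since $A$ is finite, there is $\epsilon>0$ such that, for $x,y\in A$, the inequality $\Lambda(y)\ge b\varphi(x)-\epsilon$ implies $\Lambda(y)\ge b\varphi(x)$.

Suppose first that $\dim P'=3$. Triangulate $P'$ using all its lattice points, and add the cones from $v$ over the boundary triangles visible from $v$. Choose a generic interior point $o\in P'$ with $\Lambda(o)\ge\max_{P'}\Lambda-\epsilon$. Then $h^*_{P,w}-h^*_{P',w}$ is the sum of the contributions of the new half-open tetrahedra. Each of them has $v\in I$.

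Consider one with $\#I\ge2$, and let $x$ minimize $\varphi$ on $I\setminus\{v\}$. The signs of the barycentric coordinates of $o$ show that $\operatorname{conv}(J)$ meets $\operatorname{conv}(I\cup\{o\})$. On the latter set, $\Lambda\ge b\varphi(x)-\epsilon$. So some $y\in J$ satisfies the hypothesis of (∗).

The terms $\mathsf M(I,J)t^{\#I+1}$ with $\#I=1$ affect only $h_2$. Hence $h_3$ and $h_4$ are at least as large for $P$ as for $P'$, and the induction hypothesis applies to $P'$.

Now suppose that $\dim P'=2$; this includes the base case $\#A=4$. Triangulate $P'$ using all its lattice points, and cone to $v$. Choose a generic point $o'\in P'$ with $\Lambda(o')\le\min_{P'}\Lambda+\epsilon$, and take $o=(o'+v)/2$. Every tetrahedron then has $v\in J$.

If $I\neq\emptyset$, then $\operatorname{conv}(J\setminus\{v\})$ meets $\operatorname{conv}(I\cup\{o'\})$. Let $y$ maximize $\Lambda$ on $I$. Some $x\in J\setminus\{v\}$ then satisfies
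$$b\varphi(x)\le\Lambda(x)\le\Lambda(y)+\epsilon .$$
So (∗) applies again. If $I=\emptyset$, then $\mathsf M(I,J)\ge0$ trivially. ∎

## 6. Completion of Theorems B and C

**Changing the dimension.** Let $\widehat P=\operatorname{conv}(P\cup\{0\})\times\{1\}$, with the same weight $w$. Then $w\ge0$ on $\widehat P$, and $L_{\widehat P}(n)=\sum_{j\le n}L_P(j)$. Hence $h^*_{\widehat P,w}=h^*_{P,w}$.

Thus positive results pass to lower dimensions, and counterexamples pass to higher dimensions. For Theorem B it remains to prove the case $(2,3)$, and to give counterexamples for $(4,2)$, $(4,3)$, and $(1,m)$ with $m\ge4$.

**The case $(d,m)=(2,3)$.** Doubling lattice points gives $L(2)\ge8L(1)$ and $L^\circ(2)\ge8L^\circ(1)$. By (9), the coefficients
$$h_0=0,\quad h_1=L(1),\quad h_2=L(2)-6L(1),\quad h_4=L^\circ(2)-6L^\circ(1),\quad h_5=L^\circ(1)$$
are therefore nonnegative.

Take a unimodular triangulation. Let $S_j$ be the sum, over its $j$-dimensional faces, of $w$ evaluated at the sum of the vertices of the face. Every cubic form satisfies
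$$w(2x+y)+w(x+2y)=6w(x+y)+3w(x)+3w(y).$$
Hence $L(1)=S_0$, $L(2)=8S_0+S_1$, and $L(3)=27S_0+6S_1+S_2+3\sum_x\deg(x)w(x)$. Therefore
$$h_3=L(3)-6L(2)+15L(1)=S_2+3\sum_x(\deg x-2)w(x)\ge0 .$$

**A counterexample for $(4,2)$.** Let $w=x_3^2$, and let $P$ be the simplex with vertices
$$(1,0,-6,0),\quad(0,1,-6,0),\quad(-1,-1,-6,0),\quad(0,0,2,0),\quad(0,0,10,1),$$
where the height coordinate is omitted. Since $0\le x_4\le1$ on $P$, we have $L^\circ(1)=0$. The interior lattice points of $2P$ are $(0,0,j,1)$ with $5\le j\le11$. Those of $3P$ are:

- $(0,0,j,1)$ with $-1\le j\le13$;
- $(1,0,j,1)$, $(0,1,j,1)$ and $(-1,-1,j,1)$ with $-1\le j\le5$;
- $(0,0,j,2)$ with $15\le j\le21$.

Thus $L^\circ(2)=476$ and $L^\circ(3)=820+168+2296=3284$. By (9),
$$h_4=3284-7\cdot476=-48 .$$
Together with Section 5 and the pyramid construction, this proves the first assertion of Theorem C.

**A counterexample for $(4,3)$.** Let $P=\operatorname{conv}(0,4\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_4)\times\{1\}$, with height coordinate $n$. Put $y=x_2+x_3+x_4$ and $w=(n-y)(n-2y)^2$. Then $w\ge0$ on $P$, and
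$$L(n)=\sum_{y=0}^n\binom{y+2}2\big(4(n-y)+1\big)(n-y)(n-2y)^2 .$$
So $L(1)=5$, $L(2)=72$ and $L(3)=435$. This gives $h_3=435-8\cdot72+28\cdot5=-1$.

**Higher degrees, and the lower bound for $k_0$.** Let $k\geq1$ and $m\ge6k-2$. Take $P=[0,1]\times\{1\}$ and
$$w(x,n)=n^{m-6k+2}\prod_{j=1}^{3k-1}(3kx-jn)^2 .$$
Then $L^\circ(k)=L^\circ(3k)=0$ and $L^\circ(2k)>0$. By reciprocity, $h^{\langle k\rangle}_{P,w}$ has the negative coefficient $-(m+2)L^\circ(2k)$. Hence $k_0(m)>(m+2)/6$. Taking $k=1$ gives a counterexample for $(1,m)$ for every $m\ge4$. This completes the proof of Theorem B. ∎

**Second dilates.** By Section 2, it suffices to prove that $(1+t)^{N+2}H\succeq0$ when $F(y)=(a\cdot y)^2$. By (11),
$$H=\xi^2+(\|a\|^2+2\xi\eta)t+\eta^2t^2,\qquad \xi=\lambda\cdot a,\quad\eta=(\mathbf 1-\lambda)\cdot a .$$
There is nothing to prove if $\xi\eta\ge0$. Otherwise, after replacing $a$ by $-a$ if necessary, we have $\xi>0>\eta$.

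Let $K$ be the number of positive entries of $a$, and put $K'=N-K$. Both numbers are positive. Cauchy–Schwarz gives $\|a\|^2\ge\xi^2/K+\eta^2/K'$.

The coefficients of $t^0$ and $t^{N+4}$ in $(1+t)^{N+2}H$ are squares. For $0\le j\le N+2$, put $\alpha=j+1$ and $\beta=N+3-j$. The coefficient of $t^{j+1}$, divided by $\binom{N+2}j$, is at least
$$\Big(\frac{\beta-1}\alpha+\frac1K\Big)\xi^2+2\xi\eta+\Big(\frac{\alpha-1}\beta+\frac1{K'}\Big)\eta^2 .$$
This quadratic form has positive diagonal entries. Its determinant, multiplied by $\alpha\beta$, is
$$\frac{\alpha(\alpha-1)}K+\frac{\beta(\beta-1)}{K'}+\frac{\alpha\beta}{KK'}-(N+3)\ \ge\ \frac{(N+2)^2}N-(N+3)>0,$$
again by Cauchy–Schwarz. So the form is positive definite. This completes the proof of Theorem C. ∎

## References

[1] L. Andersson, G. J. Galloway, R. Howard, *The cosmological time function*, Classical Quantum Gravity 15 (1998), 309–322.

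[2] E. Bajo, R. Davis, J. A. De Loera, A. Garber, S. Garzón Mora, K. Jochemko, J. Yu, *Weighted Ehrhart theory: extending Stanley's nonnegativity theorem*, Adv. Math. 444 (2024), 109627; arXiv:2303.09614.

[3] S. Berg, K. Jochemko, L. Silverstein, *Ehrhart tensor polynomials*, Linear Algebra Appl. 539 (2018), 72–93.

[4] J. A. De Loera, C. E. Valencia, R. H. Villarreal, C. Wang, *Ehrhart functions of weighted lattice points*, arXiv:2412.17679.

[5] D. Hwang, J. Whidden, J. Yu, *Computing parametric weighted Ehrhart polynomials of smooth polytopes*, arXiv:2511.09744.

[6] K. Jochemko, K. Menon, *Weighted lattice point enumeration in lecture hall order polytopes*, arXiv:2609.17250.

[7] M. Köppe, S. Verdoolaege, *Computing parametric rational generating functions with a primal Barvinok algorithm*, Electron. J. Combin. 15 (2008), R16.

[8] M. Ludwig, L. Silverstein, *Tensor valuations on lattice polytopes*, Adv. Math. 319 (2017), 76–110.

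[9] E. Mossel, R. O'Donnell, K. Oleszkiewicz, *Noise stability of functions with low influences: invariance and optimality*, Ann. of Math. 171 (2010), 295–341.

[10] I. Pólik, T. Terlaky, *A survey of the S-lemma*, SIAM Rev. 49 (2007), 371–418.

[11] R. P. Stanley, *Decompositions of rational convex polytopes*, Ann. Discrete Math. 6 (1980), 333–342.
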